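\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\def\A{\mathcal{A}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\ind}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Largest components of random cubic planar maps:\\ the whole distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Drmota, Noy, Requil\'e and Ru\'e proved map-Airy laws, in a window of width $n^{2/3}$, for the sizes of the largest block, the largest cubic block and the largest 3-connected component of a random cubic planar map. We determine the probability of every positive value of these three parameters up to a factor $1+o(1)$. A single formula, in which the map-Airy density is replaced by a truncated version, holds from just above $\sqrt n\log n$ to beyond the central window. It shows that the left tail is a staircase of power laws, with Airy transitions at one half and at one third of the typical size, and that the variance has order $n^{3/2}$. The same formula holds for the largest block of random simple cubic maps and of random connected cubic planar graphs, for which those authors left the map-Airy law open.
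\end{abstract}

\section{Introduction}

A large random planar map usually has one component of linear size, and all its other components are much smaller. This was discovered by Bender, Richmond and Wormald \cite{BRW95} and extended by Gao and Wormald \cite{GW99}. Banderier, Flajolet, Schaeffer and Soria \cite{BFSS01} showed that the size of the large component obeys a local limit law of map-Airy type. They also estimated both tails for the component that contains the root. Addario-Berry \cite{AB19} explained the limit law as condensation in a random tree of blocks, a point of view since applied to block-weighted maps and graphs \cite{FlS,KSW}. For such trees, Stufler \cite{S20} proved a local limit theorem that is uniform in the size but has an additive error, so it gives no asymptotic equivalent outside the central window.

Cubic maps lead to different composition schemes. They were analysed by Drmota, Noy, Requil\'e and Ru\'e \cite{DNRR}, who obtained three map-Airy laws, each for deviations $qn^{2/3}$ with $q$ bounded. For cubic planar graphs the law is known for the largest 3-connected component, both in the labelled case \cite{AFL,S22} and in the unlabelled case \cite{S26}. The largest block of cubic planar graphs and of simple cubic maps is left open in \cite[Section 6]{DNRR}.

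\medskip

In this paper we remove the restriction on $q$ altogether, and we settle the last question. The main difficulty is the left tail. There the largest component cannot be replaced by the root component, because the missing mass goes into other large components, whose number may be anything from one to order $n$.

The mechanism is familiar for sums of independent heavy-tailed variables. The conditioned maximum is studied by Evans and Majumdar \cite{EM08} and by Godr\`eche \cite{Go}, who discusses the case of two large summands. For sums with a cut-off, Kerriou and M\"orters \cite{KM} prove a principle of fewest big jumps. Chong and Borovkov \cite{CB} describe the transitions at multiples of the cut-off, for finite variance and a bounded number of big jumps; see also \cite[Section 4.4]{BBY}. We need local estimates in two dimensions, with infinite variance and any number of big jumps. We obtain them by combining the tree encoding with Cram\'er's tilting, and with a Green function estimate in the spirit of Ney and Spitzer \cite{NS66}.

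\subsection{Results on random cubic maps}

Maps are planar and rooted. A cubic map has \textit{size} $n$ if it has $n+2$ faces, hence $2n$ vertices and $3n$ edges. There are $c_n\sim\sqrt{6/\pi}\,n^{-5/2}\rho^{-n}$ of them, where $\rho=\sqrt3/36$. The \textit{blocks} are the non-trivial components left when the isthmuses are deleted. Suppressing the vertices of degree two in a block that is not a cycle gives a \textit{cubic block}.

In a uniform cubic map of size $n$, let $X_n$ be the largest number of edges of a block, $X_n^*$ the largest size of a cubic block, and $Z_n$ the largest size of a 3-connected component. We write $K_n$ for any of the three.

Let $b_k$ and $a_k$ count the 2-connected and the 3-connected cubic maps of size $k$. Let $L(z)$ and $D(z)$ be the series of cubic maps rooted at a loop, and not rooted at an isthmus. Put $b=\sqrt3/(4\sqrt\pi)$ and $\beta_n=\beta n^{2/3}$. We use the following data.
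\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|ccccc}
K_n&\alpha&\beta&F(\zeta)&N&Q\\ \hline
X_n&\sqrt3&2\cdot3^{1/6}&(27/2)^{1/3}+L(\zeta^3)/\zeta&3n-t&\frac{3nb}{t}\big(\frac{tF(0)}{3F(\zeta_0)}\big)^{-5/2}\\
X_n^*&1/2&3^{-1/3}&(1-L(\zeta))^{-3}&n-t&nb_t/t\\
Z_n&1/4&3^{1/3}/2&(1+D(\zeta))^3&n-t&na_t/t
\end{array}
\]
Here $\zeta_0\ge0$ solves $t\zeta F'(\zeta)=NF(\zeta)$. We also put $V_0=(\zeta\frac{d}{d\zeta})^2\log F$, evaluated at $\zeta_0$.

Let $\A(x)=2e^{-2x^3/3}(x\mathrm{Ai}(x^2)-\mathrm{Ai}'(x^2))$ be the map-Airy density and let $\eta(x)=x^{-5/2}/(4\sqrt\pi)$. The \textit{truncated map-Airy density} is
\begin{equation}\label{eq:Ay}
\A_y(x)=\sum_{j\ge0}\frac{(-1)^j}{j!}\int_{(y,\infty)^j}\A(x+x_1+\dots+x_j)\prod_{i=1}^j\eta(x_i)\,dx_i .
\end{equation}
All estimates below hold along every integer sequence $t=t(n)$ in the stated range, and so are uniform. The three ranges of our main result overlap and cover all positive values of $K_n$.

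\begin{theorem}\label{thm:main}
Fix $0<\delta<1/12$. The following hold as $n\to\infty$.
\begin{itemize}
\item[\rm(a)] If $1\le t\le n^{1-\delta}$ (with $t\ge2$ for $Z_n$), then
\[
\PP(K_n=t)\sim\gamma_t\,n\big((\rho/\rho_t)^n-(\rho/\rho_{t-1})^n\big).
\]
The constants $\rho_t$ and $\gamma_t$ are given in \eqref{eq:rhot}. As $t\to\infty$ they satisfy $\log(\rho_t/\rho)\sim\alpha\log t/(2t)$ and $\gamma_t\sim\alpha^2\sqrt{8/(\beta^3t)}$.
\item[\rm(b)] If $t/(\sqrt n\log n)\to\infty$ and $t\le\alpha n+o(n^{3/4})$, then
\[
\PP(K_n=t)\sim\Big(\frac{\alpha n}{t}\Big)^{5/2}\frac1{\beta_n}\,\A_{t/\beta_n}\Big(\frac{t-\alpha n}{\beta_n}\Big).
\]
\item[\rm(c)] If $t\ge\alpha n+n^{2/3+\delta}$ and $N\ge0$, then $\PP(K_n=t)=(1+o(1))\,Q\,c_n^{-1}[\zeta^N]F(\zeta)^t$. For fixed $N$ the coefficient is $F(0)^t$ times a polynomial in $t$. If $N\to\infty$, then
\[
[\zeta^N]F(\zeta)^t\sim\frac{F(\zeta_0)^t\zeta_0^{-N}}{\sqrt{2\pi tV_0}}\bigg(1+(-1)^N\Big(\frac{F(-\zeta_0)}{F(\zeta_0)}\Big)^t\bigg).
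\]
\end{itemize}
\end{theorem}

Part (a) for fixed $t$, and part (c) away from both ends of its range, follow by classical methods. The heart of the theorem is (b), which we now make explicit. Put $\theta=(\beta/\alpha)^{3/2}/(4\sqrt\pi)$, which is $1/\sqrt{6\pi}$ for $X_n$ and $X_n^*$, and $3/\sqrt{6\pi}$ for $Z_n$. Put also
\[
I_k(\tau)=\int_{\substack{0<x_1,\dots,x_k\le\tau\\x_1+\dots+x_k=1-\tau}}(x_1\cdots x_k)^{-5/2}\,dx_1\cdots dx_{k-1},
\qquad\text{so that } I_1(\tau)=(1-\tau)^{-5/2}.
\]

\begin{corollary}\label{cor}
\begin{itemize}
\item[\rm(i)] If $\alpha n-o(n)\le t\le\alpha n+o(n^{3/4})$, then $\PP(K_n=t)\sim\beta_n^{-1}\A((t-\alpha n)/\beta_n)$.
\item[\rm(ii)] If $t\sim\tau\alpha n$, where $1/(k+1)<\tau<1/k$ and $k\ge1$, then
\[
\PP(K_n=t)\sim\frac{\theta^kI_k(\tau)}{k!\,\alpha\,\tau^{5/2}}\,n^{-1-k/2}.
\]
For $k\ge4$ this also holds with $\tau=1/k$ when $t=\alpha n/k+O(n^{2/3})$.
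\item[\rm(iii)] If $k\in\{2,3\}$ and $t=\alpha n/k+q\beta_n$ with $q$ bounded, then
\[
\PP(K_n=t)\sim\frac{k^{5k/2}}{(k-1)!\,\beta}\Big(\frac{\theta\beta}{\alpha}\Big)^{k-1}n^{(1-5k)/6}\int_0^\infty s^{k-2}\A(kq-s)\,ds .
\]
\item[\rm(iv)] $\mathrm{Var}\,K_n\sim\frac83\theta\alpha^2n^{3/2}$.
\end{itemize}
\end{corollary}

Thus the Airy function reappears at $\alpha n/2$ and at $\alpha n/3$, but not at $\alpha n/k$ for $k\ge4$. The case $k=1$ of (ii) shows that the lower limit in (i) is best possible.

\paragraph{Remark.}
For bounded $q$, part (i) gives Theorems 1.4--1.6 of \cite{DNRR}, but with other constants. When all sizes are counted in edges, the three parameters are
\[
c=\sqrt3/2,\qquad c^*=1,\qquad c'=2\cdot3^{-2/3},
\]
and the last two laws carry a lattice factor 3. The arXiv version of \cite{DNRR} gives approximately $10.92$, $12.61$ and $27.16$. In the integral representation of $\A$ used there, $(3d_2)^{2/3}$ should read $(3d_2)^{-2/3}$. With this change, the formulas given there for $c$ and $c^*$ agree with ours.

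\subsection{Results on simple maps and graphs}

\begin{theorem}\label{thm:graphs}
Let $K_n$ be the largest number of vertices of a block, either in a uniform simple cubic planar map or in a uniform connected labelled cubic planar graph, with $2n$ vertices. Then Theorem \ref{thm:main}(b) and Corollary \ref{cor} hold, for constants $\alpha,\beta>0$ given by \eqref{eq:ab}. In particular, $K_n$ obeys a local limit law of map-Airy type.
\end{theorem}

\paragraph{Outline of the paper.}
Section \ref{sec:prelim} expresses the law of $K_n$ through a random walk in $\mathbb Z^2$, and Section \ref{sec:walk} estimates this walk. Theorem \ref{thm:main} and its corollary are proved in Section \ref{sec:proofs}, and Theorem \ref{thm:graphs} in Section \ref{sec:graphs}.

\section{Preliminaries}\label{sec:prelim}

We write $\lesssim$, $\gtrsim$ and $\asymp$ for inequalities up to constant factors. The letters $c$ and $C$ denote positive constants.

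\subsection{Trees of components}

We take the following facts from \cite[Sections 2, 3 and 5]{DNRR}. The algebraic series $B(y)=\sum_{k\ge1}b_ky^k$ and $M(y)=\sum_{k\ge2}a_ky^k$ have unique dominant singularities, of type $3/2$, at $y_B=2/27$ and $y_M=27/256$. With $a=\sqrt6/(32\sqrt\pi)$, we have
\begin{align*}
b_k&=bk^{-5/2}y_B^{-k}(1+O(1/k)),&B(y_B)&=\tfrac18,&y_BB'(y_B)&=\tfrac38,\\
a_k&=ak^{-5/2}y_M^{-k}(1+O(1/k)),&M(y_M)&=\tfrac5{256},&y_MM'(y_M)&=\tfrac{21}{256}.
\end{align*}
The series $L$ and $D$ have $3/2$-singularities at $\rho$, with $L(\rho)=1-\sqrt3/2$ and $1+D(\rho)=3\sqrt3/4$. Moreover $L=2z(1+\sum c_nz^n)$, and
\[
L=\frac{L^2}2+2z(1+D),\qquad 1+D=\frac{1+B(z(1-L)^{-3})}{1-L},\qquad \frac D{1+D}=L+z(1+D)^2+\frac{M(z(1+D)^3)}{1+D}.
\]
Put $U=L$ for $X_n$ and $X_n^*$, and $U=D/(1+D)$ for $Z_n$. Then $U=\Phi(z,U)$, where, respectively,
\[
\Phi=\frac{u^2}2+\frac{2z}{1-u}\Big(1+B\Big(\frac z{(1-u)^3}\Big)\Big),\qquad
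\Phi=1-\sqrt{1-\frac{4z}{1-u}}+\frac z{(1-u)^2}+(1-u)M\Big(\frac z{(1-u)^3}\Big).
\]
Both series have non-negative coefficients. They describe trees in which each node carries at most one component; the root loop of a map counted by $L$ is not regarded as a block.

Let $f_n=c_n/(6n)$. A map with a marked component is obtained by substituting into the edges of that component. Double counting of root edges shows that the expected number of components of size $t$ is $[z^n]W_t(z,U)/f_n$. Here, with $b_0=1$ accounting for cycles,
\[
W_t=\frac1{2t}\sum_{k\ge0}b_k\binom t{3k}z^ku^{t-3k},\qquad W_t=\frac{b_tz^t}{6t(1-u)^{3t}},\qquad W_t=\frac{a_tz^t}{6t(1-u)^{3t}}
\]
for $X_n$, $X_n^*$ and $Z_n$, respectively.

Write $\Phi=\sum_{k\ge0}\Phi_k$, where $\Phi_k$ counts the nodes whose component has size $k$, and $\Phi_0$ those with no component. We call $k$ the \textit{mark} of the node. For $t\ge1$ one checks that
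\[
\partial_uW_t=\omega\Phi_t,\qquad\text{where }\ \omega=\frac1{4z}\ \text{ for }X_n,X_n^*,\quad\text{and }\ \omega=\frac1{2(1-u)^2}\ \text{ for }Z_n.
\]
For $0\le w\le1$ put $\Phi_{t,w}=\sum_{k<t}\Phi_k+w\Phi_t$, and let $U_{t,w}=\Phi_{t,w}(z,U_{t,w})$. A map with $K_n=t$ and $j$ components of size $t$ has weight $jw^{j-1}$ in $W_t(z,U_{t,w})$. Hence
\begin{equation}\label{eq:exact}
f_n\PP(K_n=t)=\int_0^1[z^n]W_t(z,U_{t,w})\,dw .
\end{equation}
The constants of Theorem \ref{thm:main}(a) are
\begin{equation}\label{eq:rhot}
\rho_t=\sup\{z:\ \Phi_{t,1}(z,u)\le u\text{ for some }u>0\},\qquad
\gamma_t=\omega\sqrt{3(z\,\partial_z\Phi_{t,1})^3/\partial_u^2\Phi_{t,1}},
\end{equation}
where $\gamma_t$ is evaluated at the point $(z,u)$ that attains the supremum. For $X_n$ we have $\rho_0=\infty$.

\subsection{A random walk}\label{ssec:walk}

Put $u_0=U(\rho)$ and $(z,u)=(\rho e^{\xi_1},u_0e^{\xi_2})$. As functions of $\xi=(\xi_1,\xi_2)$, define
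\[
\nu_k=\Phi_k/u,\qquad\Lambda=\Phi/u-1,\qquad\Lambda_{m,w}=\Phi_{m,w}/u-1,\qquad\Lambda_m=\Lambda_{m,1},\qquad\Omega=u^2\omega.
\]
For $\y\in\mathbb Z^2$, we denote by $[\y]$ the coefficient of $e^{\langle\xi,\y\rangle}$. Since $\Lambda(0)=0$, the series $1+\Lambda$ is the Laplace transform of a random \textit{jump} $J\in\mathbb Z^2$, which carries a mark. Its mean is $g=\nabla\Lambda(0)$.

Apart from \eqref{eq:exact} and $\partial_uW_t=\omega\Phi_t$, the proofs of Theorem \ref{thm:main}(b) and Corollary \ref{cor} use only the following properties.
\begin{itemize}
\item[(S1)] We have $f_n\sim fn^{-7/2}\rho^{-n}$, and $\Omega$ is analytic and positive at $\xi=0$. The objects with no component, and those that consist of a single component, form an exponentially small fraction.
\item[(S2)] In a fixed complex neighbourhood of $0$ we have $\nu_k=d_ke^{kh}$, where $h$ and the $d_k$ are analytic and $h(0)=0$. Uniformly there, $d_k(\xi)=k^{-5/2}(d(\xi)+O(1/k))$, and $\kappa=d(0)>0$.
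\item[(S3)] We have $g_2<0<g_1$, and both entries of $v=\nabla h(0)$ are positive. The support of $J$ contains a basis of $\mathbb Z^2$, and contains no vector with first entry $0$ other than $(0,1)$.
\end{itemize}
Define $\Delta,s_0,\alpha,\beta>0$ by
\begin{equation}\label{eq:ab}
\Delta=g_1v_2-g_2v_1,\qquad(1,0)=s_0g+\alpha v,\qquad\beta^{3/2}=4\sqrt\pi\,\kappa s_0 .
\end{equation}

Let us check these properties in our three cases. For (S1), 2-connected maps have a smaller growth rate. So do maps with no component, because $\Phi_0$ is analytic at $(\rho,u_0)$ with $\Phi_0(\rho,u_0)<u_0$, and $L\le U$ coefficientwise.

For $X_n^*$ and $Z_n$, property (S2) follows from the estimates for $b_k$ and $a_k$. For $X_n$ we have
\[
\sum_{t\ge1}\Phi_tx^{t-1}=\frac{2z}{1-xu}\Big(1+B\Big(\frac{zx^3}{(1-xu)^3}\Big)\Big).
\]
At $(\rho,u_0)$ and for $|x|\le1$, the argument of $B$ has modulus $y_B$ only when $x=1$. The transfer theorem \cite[Chapter VI]{FS09}, applied uniformly in $\xi$, gives (S2) with $e^h=u+(z/y_B)^{1/3}$.

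The support of $J$ contains $(0,1)$ and $(1,-1)$ for blocks, and $(1,0)$ and $(1,-1)$ for $Z_n$. Differentiation gives the following table, and hence (S3) and the values of $\alpha$ and $\beta$ stated in the introduction.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|ccccc}
&u_0&g&v&\kappa&s_0\\ \hline
X_n&1-\frac{\sqrt3}2&(\frac1{6u_0},-\frac1{\sqrt3})&(\frac1{2\sqrt3},u_0)&(2\sqrt3)^{3/2}\frac b{9u_0}&3u_0\\
X_n^*&1-\frac{\sqrt3}2&(\frac1{6u_0},-\frac1{\sqrt3})&(1,2\sqrt3u_0)&\frac b{9u_0}&3u_0\\
Z_n&1-\frac4{3\sqrt3}&(\frac1{2\sqrt3u_0},-\frac38)&(1,\frac{3u_0}{1-u_0})&\frac{a(1-u_0)}{u_0}&\frac{2u_0}{1-u_0}
\end{array}
\]

By Lagrange inversion,
\[
H_{t,w}:=\rho^n[z^n]\big(W_t(z,U_{t,w})-W_t(z,0)\big)=\rho^n\sum_{j\ge1}\frac1j[z^nu^{j-1}]\,\partial_uW_t\,\Phi_{t,w}^j .
\]
Since $1/j=\int_0^\infty e^{-s}s^{j-1}ds/j!$, this becomes
\begin{equation}\label{eq:walk}
H_{t,w}=\int_0^\infty[(n,0)]\ \Omega\,\nu_t\,e^{s\Lambda_{t,w}}\,\frac{ds}s .
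\end{equation}
The omitted term $W_t(z,0)$ counts single components. It does not contribute in range (a). In range (b) it is negligible by (S1), since our estimate there is not exponentially small.

We read \eqref{eq:walk} as an initial jump $J_0$, with transform $\Omega\nu_t=u\,\partial_uW_t$, followed by a compound Poisson process run for time $s$. In a configuration that contributes, the marks sum to at most $3n$, as they are those of an object of size $n$. There are also at most $2n$ jumps after $J_0$: at most $n$ have a positive first entry, these have second entry at least $-1$, and all the others equal $(0,1)$.

Finally, tilt the law of $J$ by a small real $\xi$ and put $v_\xi=\nabla h(\xi)$. By (S2), for small real $\xi'$,
\begin{equation}\label{eq:noise}
\ex\big[e^{\langle\xi',J-kv_\xi\rangle}\mid\text{mark }k\big]=\exp\big(O(|\xi'|+k|\xi'|^2)\big).
\end{equation}
So $J-kv_\xi$ has bounded mean and $p$-th absolute moment $O((k+1)^{p/2})$. The same holds for $J_0$, with $k=t$.

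\subsection{The truncated map-Airy density}

We recall from \cite[Appendix B]{BFSS01} that $\int e^{\lambda x}\A(x)\,dx=e^{\lambda^{3/2}/3}$ for $\lambda\ge0$. Also $\A(x)\sim\eta(|x|)$ as $x\to-\infty$, and $\A(x)\sim2\sqrt{x/\pi}\,e^{-4x^3/3}$ as $x\to+\infty$.

Thus $\A$ is the density of $-S$, where $S$ is the centred stable variable with L\'evy density $\eta$ on $(0,\infty)$. By inclusion--exclusion, $\A_y$ is the density of $-S$ restricted to the event that no jump exceeds $y$. It follows that, for $m<y$,
\begin{gather}
0\le\A(x)-\A_y(x)\le\int_y^\infty\A(x+x_1)\eta(x_1)\,dx_1,\label{eq:bonf}\\
\A_y(x)=\sum_{j\ge0}\frac1{j!}\int_{(m,y]^j}\A_m(x+x_1+\dots+x_j)\prod_{i=1}^j\eta(x_i)\,dx_i.\label{eq:split}
\end{gather}
Put $\sigma=\kappa s_0n$, and
\[
p_m(x)=\frac1{\beta_n}\A_{m/\beta_n}\Big(-\frac x{\beta_n}\Big),\qquad
\psi_m(\lambda)=\int_0^\infty\big(e^{\lambda x}\ind_{x\le m}-1-\lambda x\big)x^{-5/2}\,dx .
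\]
Then $\int e^{\lambda x}p_m(x)\,dx=e^{\sigma\psi_m(\lambda)}$. For $m\ge1$ and $|\lambda|\le1$, the tilted densities are uniformly bounded, because the jumps in $(0,1)$ already make the characteristic function integrable. Hence
\begin{equation}\label{eq:chernoff}
p_m(x)\lesssim e^{\sigma\psi_m(\lambda)-\lambda x},\qquad\A_m(x)\lesssim e^{\psi_m(\lambda)/(4\sqrt\pi)+\lambda x}.
\end{equation}
We have $\psi_m(\lambda)\le2m^{-3/2}e^{\lambda m}$ for $\lambda\ge0$, and $\psi_m(\lambda)\le C|\lambda|^{3/2}$ for $\lambda\le1/m$. The function $\psi_m'$ is an increasing bijection of $\mathbb R$, and for $\lambda\le0$ we have $0\le-2\sqrt{\pi|\lambda|}-\psi_m'(\lambda)\le2m^{-1/2}$.

\section{Estimates for the tilted walk}\label{sec:walk}

In this section $m\le3n$ is an integer, $m\to\infty$ and $\lambda\to0$. All estimates are uniform in $w$. We call $(m,\lambda)$ \textit{admissible} if $\sum_{k\le m}k^{-3/2}e^{\lambda k}=O(1)$, or equivalently $\psi_m'(\lambda)=O(1)$. This forces $\lambda\le C\log m/m$. Put
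\[
r=|\lambda|+1/m,\qquad V=\psi_m''(\lambda),\qquad m'=\begin{cases}m&\text{if }\lambda\ge0,\\ \min(m,1/|\lambda|)&\text{if }\lambda<0.\end{cases}
\]
With $\lambda_+=\max(\lambda,0)$, we have $V\asymp\sqrt{m'}e^{\lambda m'}/(1+\lambda_+m)$. Hence $\sqrt{m'}\lesssim V\lesssim m'$.

If $\psi_m'(\lambda)$ has a positive limit, then $\lambda m\to\infty$ and $\psi_m'(\lambda)\sim m^{-3/2}e^{\lambda m}/\lambda$. In that case
\begin{equation}\label{eq:pos}
\lambda\sim\frac{\log m}{2m},\qquad V\sim m\psi_m'(\lambda),\qquad\psi_m(\lambda)=O(1/m).
\end{equation}

\begin{lemma}\label{lem:expand}
Let $(m,\lambda)$ be admissible. If $\xi=O(r)$ is real and $h(\xi)=\lambda$, then
\[
\Lambda_{m,w}(\xi)=\langle g,\xi\rangle+\kappa\psi_m(\lambda)+O(r^2),\qquad
g_\xi:=\nabla\Lambda_{m,w}(\xi)=g+\kappa\psi_m'(\lambda)v+O(r).
\]
There is such a point $\xi=\xi(\lambda)$, continuous in $\lambda$, with $\Lambda_{m,w}(\xi)=0$. For $x=O(n)$ it satisfies
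\begin{equation}\label{eq:legendre}
\langle\xi,s_0ng+xv\rangle=\lambda x-\sigma\psi_m(\lambda)+O(nr^2).
\end{equation}
\end{lemma}

\begin{proof}
Put $\varphi(x)=e^{\lambda x}\ind_{x\le m}-1-\lambda x$. Then
\[
\Lambda_m(\xi)=\Big(\sum_kd_k(\xi)(1+kh(\xi))-1\Big)+\sum_kd_k(\xi)\varphi(k).
\]
The first term is analytic, vanishes at $0$ and has gradient $g$ there.

For $x\le1/r$ we have $|\varphi|+x|\varphi'|\lesssim\lambda^2x^2$. For $x>1/r$ with $x\ne m$ we have $|\varphi|+|\varphi'|/r\lesssim rx+e^{\lambda x}\ind_{x\le m}$, and admissibility gives
\[
\sum_{k>1/r}k^{-5/2}\big(rk+e^{\lambda k}\ind_{k\le m}\big)=O(r).
\]
It follows that $\psi_m(\lambda)=O(r)$. Since $d_k(\xi)=k^{-5/2}(\kappa+O(r+1/k))$, we may replace $d_k(\xi)$ by $\kappa k^{-5/2}$, and then the sum by the integral, at a cost $O(r^2)$.

For the gradient, the terms $\nabla d_k\,\varphi(k)$ contribute $O(r)$. The other terms are treated as above, with $\varphi$ replaced by $\partial_\lambda\varphi=x(e^{\lambda x}\ind_{x\le m}-1)$, and the cost is $O(r)$. Admissibility also gives $m\nu_m(\xi)=O(r)$, so the weight $w$ changes neither estimate.

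On the curve $h=\lambda$, the function $\Lambda_{m,w}$ changes sign within distance $O(r)$ of the origin. It is strictly monotone there, because $g$ and $v$ are independent. This gives $\xi(\lambda)$. Finally, $\langle v,\xi\rangle=\lambda+O(r^2)$ gives \eqref{eq:legendre}.
\end{proof}

\begin{lemma}\label{lem:green}
Let $(m,\lambda)$ be admissible, with $nV\ge n^\varepsilon m'^2$ for a fixed $\varepsilon>0$, and let $\xi=\xi(\lambda)$. Let $\y=y'g_\xi+y''v_\xi\in\mathbb Z^2$, with $y'\sim s_0n$ and $y''=o(\sqrt{nV})$. Then, uniformly for integers $-1\le j\le n^{1/4}$,
\begin{equation}\label{eq:green}
\int_0^\infty s^j\,[\y]e^{s\Lambda_{m,w}}\,ds\sim\frac{y'^{\,j}\,e^{-\langle\xi,\y\rangle}}{\Delta\sqrt{2\pi\sigma V}}.
\end{equation}
Moreover, for $x=\sigma\psi_m'(\lambda)$,
\begin{equation}\label{eq:cont}
p_m(x)\sim\frac{e^{\sigma\psi_m(\lambda)-\lambda x}}{\sqrt{2\pi\sigma V}}.
\end{equation}
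\end{lemma}

\begin{proof}
Tilting by $\xi$ turns $1+\Lambda_{m,w}$ into the transform of a probability law for $J$. If $Y_s$ is the associated compound Poisson process, then $[\y]e^{s\Lambda_{m,w}}=e^{-\langle\xi,\y\rangle}\PP(Y_s=\y)$.

We use coordinates $J=J'g_\xi+J''v_\xi$. This basis is bounded and its determinant tends to $\Delta$. By construction $\ex J'=1$ and $\ex J''=0$. Since $\sum_{k\le m}k\nu_k(\xi)=O(1)$, estimate \eqref{eq:noise} gives
\[
V_1:=\ex J'^2\asymp1,\qquad\ex J'J''=O(1),\qquad\ex J''^2\sim\kappa V\to\infty .
\]

\textit{The characteristic function.} For $\vartheta\in[-\pi,\pi]^2$ put $\vartheta'=\langle\vartheta,g_\xi\rangle$, $\vartheta''=\langle\vartheta,v_\xi\rangle$ and $q(\vartheta)=\ex(1-\cos\langle\vartheta,J\rangle)$. We claim that
\begin{equation}\label{eq:q}
q(\vartheta)\gtrsim|\vartheta|^2+V\min\big(\vartheta''^2,(m'\log n)^{-2}\big).
\end{equation}
By (S3) we have $q\gtrsim|\vartheta|^2$, so we may assume that $\vartheta$ is small. Let $\|\cdot\|$ be the distance to $2\pi\mathbb Z$. We have $\|k\vartheta''\|\le\|\langle\vartheta,J\rangle\|+|\vartheta||J-kv_\xi|$. Together with \eqref{eq:noise}, this gives
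\[
\sum_{k<m}\nu_k(\xi)\|k\vartheta''\|^2\lesssim q+|\vartheta|^2\lesssim q.
\]
Keep only the $\ell=\lfloor m'/(2+2\lambda_+m)\rfloor$ values of $k$ just below $m'$. Then $\ell\gtrsim m'/\log m'$, and for these values $\nu_k(\xi)\asymp V/(\ell m'^2)$.

If $|\vartheta''|\le1/m'$, then $\|k\vartheta''\|\gtrsim m'|\vartheta''|$ for each such $k$. Otherwise, summing the geometric series $e^{ik\vartheta''}$ shows that the average of $\|k\vartheta''\|^2$ is $\gtrsim\min(1,\ell^2\vartheta''^2)\ge(\ell/m')^2$. This proves \eqref{eq:q}.

\textit{The local limit.} By \eqref{eq:noise}, $\ex|\langle\vartheta,J\rangle|^3\lesssim m'V|\vartheta''|^3+\sqrt{m'}|\vartheta|^3$. This is $o(1/n)$ when $\sqrt n\,\vartheta'$ and $\sqrt{nV}\vartheta''$ are bounded, because $m'=o(\sqrt{nV})$ and $m'=o(n)$.

By \eqref{eq:q}, for $s\gtrsim n$ the function $e^{-sq}$ is at most a fixed Gaussian in these two variables, plus $\exp(-cn^\varepsilon/\log^2n)$. Fourier inversion therefore gives $\sup_{\y}\PP(Y_s=\y)\lesssim1/(n\sqrt V)$. For $s=y'+x\sqrt n$ with $x$ bounded, it gives
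\[
\PP(Y_s=\y)\sim\frac{\exp(-x^2/(2s_0V_1))}{2\pi\Delta s_0n\sqrt{\kappa VV_1}} .
\]

\textit{Integration over $s$.} Since $m\le3n$, estimate \eqref{eq:noise} gives $\ex\exp(\pm(Y_s'-s)/\sqrt n)\le e^{Cs/n}$. For $s\ge y'/2$, split $Y_s$ into two independent halves. If $Y_s=\y$, then the first coordinate of one half deviates from its mean by at least $|s-y'|/2$. The bound on the supremum applies to the other half. Hence
\[
\PP(Y_s=\y)\lesssim\frac1{n\sqrt V}\,e^{-|s-y'|/(3\sqrt n)} .
\]
For $s\le y'/2$ we have $\PP(Y_s=\y)\lesssim e^{-c\sqrt n}$. For $s\le1$ we also have $\PP(Y_s=\y)\le es\,\PP(Y_1=\y)$, since $\y\neq0$. As $j=o(\sqrt n)$, dominated convergence in $x$ gives \eqref{eq:green}.

For \eqref{eq:cont}, the tilted version of $p_m$ has L\'evy density $\sigma x^{-5/2}e^{\lambda x}$ on $(0,m]$. Its mean is $\sigma\psi_m'(\lambda)$, its variance is $\sigma V$, and its third cumulant is $O(nm'V)$. The proof of \eqref{eq:q}, with an integral in place of the sum, bounds the modulus of its characteristic function by $\exp(-cnV\min(\vartheta^2,(m'\log n)^{-2}))$. For $|\vartheta|\ge1/m'$, the jumps smaller than $1/|\vartheta|$ also give the bound $\exp(-cn|\vartheta|^{3/2})$. Fourier inversion concludes the proof.
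\end{proof}

\begin{lemma}\label{lem:one}
Let $m=t$ and $\lambda$ be as in Lemma \ref{lem:green}, and suppose that $t\log^4n=o(nV)$. Suppose also that $(n,0)-tv_\xi=y'g_\xi+y''v_\xi$, with $y'\sim s_0n$ and $y''=o(\sqrt{nV})$. Then
\[
H_{t,w}\sim\frac{\Omega(0)\,\nu_t(\xi)\,e^{-n\xi_1}}{s_0n\Delta\sqrt{2\pi\sigma V}} .
\]
\end{lemma}

\begin{proof}
Tilt \eqref{eq:walk} by $\xi$ and condition on $J_0$. By \eqref{eq:noise}, we have $|J_0-tv_\xi|\le\sqrt t\log^2n$ outside an event of probability $O(e^{-c\log^2n})$. Outside this event, apply \eqref{eq:green} with $j=-1$ and $\y=(n,0)-J_0$. The event itself is negligible, because $\int\PP(Y_s=\y)\,ds/s\le\sum_{j\le2n}1/j$ for every value of $J_0$.
\end{proof}

\section{Largest components}\label{sec:proofs}

We start with a crude bound.

\begin{lemma}\label{lem:tails}
For all $A,\delta>0$ there is $\varepsilon>0$ such that $\PP(\varepsilon n\le K_n\le\alpha n+n^{2/3+\delta})=1-O(n^{-A})$.
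\end{lemma}

\begin{proof}
Let $t\le m$ and $\xi=\xi(\lambda)$, so that $\Lambda_m(\xi)=0$. At the corresponding point $(z,u)$ we have $U_{t,w}(z)\le u$. Since $W_t(z,u)-W_t(z,0)\le u\,\partial_uW_t$, estimate \eqref{eq:legendre} gives
\[
H_{t,w}\le\Omega(\xi)\nu_t(\xi)e^{-n\xi_1}\lesssim\nu_t(\xi)\exp\big(\sigma\psi_m(\lambda)-\lambda\alpha n+O(nr^2)\big).
\]
For $t\le\varepsilon n$, take $m=\lfloor\varepsilon n\rfloor$ and $\lambda=\log m/(2m)$. As $\nu_t(\xi)\le1$, the bound is $O(n^{-\alpha/(2\varepsilon)})$. For $t>\alpha n$, take $m=t$ and $\lambda=-n^{-2/3}$. As $\nu_t(\xi)\lesssim e^{\lambda t}$, the bound is $O(\exp(-(t-\alpha n)n^{-2/3}))$. We conclude by \eqref{eq:exact} and (S1).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(b)}

In this subsection $\delta=1/100$. We first show that, uniformly in $w$,
\begin{equation}\label{eq:goal}
H_{t,w}\sim\frac{\Omega(0)\,\kappa\,t^{-5/2}}{s_0n\Delta}\;p_t(\alpha n-t).
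\end{equation}

\paragraph{The two outer parts of the range.}
Suppose that $t\le n^{1-\delta}$ or that $t\ge\alpha n+n^{2/3+\delta}$. Take $m=t$, and define $\lambda$ by $\sigma\psi_t'(\lambda)=\alpha n-t$.

In the first case, \eqref{eq:pos} gives $r\asymp\log n/t$ and $V\asymp t$. In the second case, $-\lambda\asymp((t-\alpha n)/n)^2$. Then $r\sim|\lambda|=1/m'$, $V\asymp|\lambda|^{-1/2}$ and $nV/m'^2\gtrsim n^{3\delta}$. In both cases, the limits on $t$ in (b) say that $nr^2\to0$.

By Lemma \ref{lem:expand}, $(n,0)-tv_\xi=s_0ng_\xi+O(nr)$, and $nr=o(\sqrt n)$. So Lemma \ref{lem:one} applies. By \eqref{eq:legendre},
\[
\nu_t(\xi)e^{-n\xi_1}\sim\kappa t^{-5/2}\exp\big(\sigma\psi_t(\lambda)-\lambda(\alpha n-t)\big),
\]
and \eqref{eq:cont} gives \eqref{eq:goal}.

\paragraph{The middle part.}
Now let $n^{1-\delta}\le t\le\alpha n+n^{2/3+\delta}$. Here the tilted walk is in general not Gaussian. We take $m=\lfloor n^{2/3-\delta}\rfloor$, call a jump \textit{big} if its mark exceeds $m$, and compare \eqref{eq:walk} with \eqref{eq:split} term by term. By monotonicity in $w$, it is enough to treat $w=0$ and $w=1$. The big marks then range over $(m,t']$, where $t'=t-1$ or $t'=t$.

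\medskip\noindent\textit{Step 1: the small jumps.}
Let $|x|\le2n^{2/3+4\delta}$, and define $\lambda$ by $\sigma\psi_m'(\lambda)=x$. This pair is admissible, and $\lambda\ge-C(x/n)^2$. Hence $r\lesssim n^{-2/3+8\delta}$ and $nV\gtrsim n^{4/3-4\delta}$. Also $nV/m'^2\gtrsim n^{3\delta/2}$.

Let $\y=s_0ng+xv+O(n^{1/2+3\delta})$. By Lemma \ref{lem:expand}, $\y=s_0ng_\xi+O(n^{1/2+3\delta})$. Since $nr^2+rn^{1/2+3\delta}\to0$, Lemma \ref{lem:green} and \eqref{eq:legendre} give, for $0\le j\le n^{4\delta}$,
\begin{equation}\label{eq:small}
\int_0^\infty s^{j-1}[\y]e^{s\Lambda_m}\,ds\sim\frac{(s_0n)^{j-1}}\Delta\,p_m(x).
\end{equation}

\noindent\textit{Step 2: a lower bound.} We claim that
\begin{equation}\label{eq:lower}
p_t(\alpha n-t)\ge\exp(-Cn^{3\delta}).
\end{equation}
If $|x|\le n^{2/3+\delta}$, the tilt of Step 1 satisfies $|\lambda|\lesssim n^{-2/3+2\delta}$. By convexity, $\sigma\psi_m(\lambda)\ge\sigma\psi_m(0)+\lambda\sigma\psi_m'(0)\ge-Cn^{3\delta}$. So \eqref{eq:cont} gives $p_t(x)\ge p_m(x)\ge\exp(-Cn^{3\delta})$.

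It remains to treat $x=\alpha n-t>n^{2/3+\delta}$. In \eqref{eq:split}, rescaled by $\beta_n$, keep only the term with $j=\lceil2x/t\rceil=O(n^\delta)$ jumps, each within distance 1 of $x/j$. These jumps lie in $(m,t]$ and have total weight at least $\exp(-Cn^\delta\log n)$. The remaining argument of $p_m$ is at most $j$ in absolute value, so the previous bound applies. This proves \eqref{eq:lower}.

\medskip\noindent\textit{Step 3: discarding configurations.}
Expanding in the big jumps, \eqref{eq:walk} becomes
\[
H_{t,w}=\Omega(0)\nu_t(0)\sum_{j\ge0}\frac1{j!}\sum_{k_1,\dots,k_j\in(m,t']}\ \prod_{i=1}^j\nu_{k_i}(0)\ \ex\int_0^\infty s^{j-1}[\y]e^{s\Lambda_m}\,ds .
\]
Here $\y=(n,0)-J_0-J_1-\dots-J_j$, the $J_i$ are independent, and $J_i$ is conditioned on having mark $k_i$. Put $k_0=t$. We show that each of the following contributes $O(\exp(-cn^{4\delta}))$:
\[
j>n^{4\delta};\qquad\Big|\sum_{i=0}^j(J_i-k_iv)\Big|>n^{1/2+3\delta};\qquad\Big|\alpha n-\sum_{i=0}^jk_i\Big|>n^{2/3+4\delta}.
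\]
There are at most $2n$ jumps, so the range $s>Cn$ contributes $O(e^{-n})$. The range $s<1$ contributes at most $e$ times the integrand at $s=1$. We may thus fix $1\le s\le Cn$.

The total intensity of big jumps is $O(nm^{-3/2})=O(n^{3\delta/2})$. This deals with the first case, and shows that the sum over $j$ and the $k_i$ has total mass $\exp(O(n^{3\delta/2}))$. Given $j\le n^{4\delta}$ and marks with sum at most $3n$, the second event has probability $O(\exp(-cn^{6\delta}))$, by \eqref{eq:noise}.

For the third case, let $\varpi$ be the vector with $\langle\varpi,g\rangle=0$ and $\langle\varpi,v\rangle=1$. Lemma \ref{lem:expand} gives $\Lambda_m(\pm n^{-2/3}\varpi)\le C/n$. Hence $[\y]e^{s\Lambda_m}\lesssim\exp(-|\langle\varpi,\y\rangle|n^{-2/3})$. In the third case, outside the second, we have $|\langle\varpi,\y\rangle|\ge n^{2/3+4\delta}/2$, as required.

The same bound holds for the terms of \eqref{eq:split}, rescaled by $\beta_n$, in which $j>n^{4\delta}$ or the argument of $p_m$ exceeds $n^{2/3+4\delta}/2$ in absolute value. For the latter, use \eqref{eq:chernoff} with $\lambda=\pm n^{-2/3}$. By \eqref{eq:lower}, everything discarded is negligible.

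\medskip\noindent\textit{Step 4: from sums to integrals.}
Divide $(m,t]$ into equal cells, one for each integer $k\in(m,t']$. The cell of $k$ has length $1+O(1/t)$ and lies at distance $O(1)$ from $k$. So $\nu_k(0)$ is the integral of $\kappa x^{-5/2}$ over this cell, up to a factor $1+O(1/m)$. Over $j\le n^{4\delta}$ jumps, these factors multiply to $1+o(1)$.

Consider a retained configuration, and take any $x_i$ in the cell of $k_i$. Then \eqref{eq:small} applies with $x=\alpha n-t-\sum_{i\ge1}x_i$. Therefore
\[
H_{t,w}\sim\frac{\Omega(0)\kappa t^{-5/2}}{s_0n\Delta}\sum_{j\ge0}\frac{\sigma^j}{j!}\int_{(m,t]^j}p_m\Big(\alpha n-t-\sum_ix_i\Big)\prod_ix_i^{-5/2}\,dx_i .
\]
By \eqref{eq:split}, this is \eqref{eq:goal}.

\paragraph{The constant.}
By \eqref{eq:exact} and \eqref{eq:goal},
\[
\PP(K_n=t)\sim C_0\Big(\frac{\alpha n}t\Big)^{5/2}p_t(\alpha n-t),\qquad C_0=\frac{\Omega(0)\kappa}{fs_0\Delta\,\alpha^{5/2}}.
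\]
Sum over the range of Lemma \ref{lem:tails}. The left side tends to $1$. By \eqref{eq:bonf} and dominated convergence, the right side tends to $C_0\int\A=C_0$. Hence $C_0=1$, which can also be checked from the table in Section \ref{ssec:walk}. \qed

\subsection{Proof of Theorem \ref{thm:main}(a)}

Let $(z_w,u_w)$ be the solution of $\Phi_{t,w}=u$, $\partial_u\Phi_{t,w}=1$. By convexity of $\Lambda_{t,w}$, it maximises $z$ on the set $\{\Phi_{t,w}\le u\}$. Thus $z_1=\rho_t$ and $z_0=\rho_{t-1}$. Implicit differentiation gives $d\log z_w/dw=-\Phi_t/(z\partial_z\Phi_{t,w})$. We show that, with all functions evaluated at $(z_w,u_w)$,
\begin{equation}\label{eq:sqrt}
[z^n]W_t(z,U_{t,w})\sim\omega\Phi_t\sqrt{\frac{z\partial_z\Phi_{t,w}}{2\pi\partial_u^2\Phi_{t,w}}}\;n^{-3/2}z_w^{-n}
=\Gamma_w\,n^{-5/2}\frac d{dw}z_w^{-n},
\qquad\Gamma_w=\frac{\omega(z\partial_z\Phi_{t,w})^{3/2}}{\sqrt{2\pi\partial_u^2\Phi_{t,w}}}.
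\end{equation}
Note that $f=1/\sqrt{6\pi}$, so $\gamma_t=\Gamma_1/f$. Passing to subsequences, we may assume that $t$ is fixed or that $t\to\infty$.

\paragraph{Fixed $t$.}
Let $1/2\le w\le1$. The series $\Phi_{t,w}$ is non-linear in $u$. It is either a polynomial, or its $u$-derivative blows up on the boundary of its domain of convergence. So $(z_w,u_w)$ exists inside that domain, and all coefficients of $U_{t,w}$ of index at least 1 are positive.

The smooth implicit-function schema \cite[Theorem VII.3]{FS09} then gives \eqref{eq:sqrt}, uniformly in $w$. Since $z_w$ is strictly decreasing, the integral over $[1/2,1]$ is asymptotic to $\Gamma_1n^{-5/2}\rho_t^{-n}$. By monotonicity, the integral over $[0,1/2]$ is exponentially smaller. So is $\rho_{t-1}^{-n}$, and the claim follows.

\paragraph{The case $t\to\infty$.}
Take $m=t$. By Lemma \ref{lem:expand}, the second entry of $g_{\xi(\lambda)}$ is $g_2+\kappa\psi_t'(\lambda)v_2+o(1)$. It is negative at $\lambda=0$, and positive when $\kappa s_0\psi_t'(\lambda)=2\alpha$. So it vanishes at some $\lambda$, and there $\kappa s_0\psi_t'(\lambda)\to\alpha$ and $g_\xi\to(1/s_0,0)$. The point $\xi(\lambda)$ corresponds to $(z_w,u_w)$.

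By \eqref{eq:pos} and \eqref{eq:legendre}, we have $\kappa s_0V\sim\alpha t$ and $\xi_1\sim\alpha\log t/(2t)$. Lemma \ref{lem:one} applies, with $y''=-t=o(\sqrt{nt})$. We also have
\[
z\partial_z\Phi_{t,w}\sim u_0/s_0,\qquad u\,\partial_u^2\Phi_{t,w}=\partial_{\xi_2}^2\Lambda_{t,w}\sim\kappa Vv_2^2,\qquad v_2=s_0\Delta.
\]
With these relations, the conclusion of Lemma \ref{lem:one} is \eqref{eq:sqrt}. They also give $\Gamma_w\sim\Omega(0)/(s_0^2\Delta\sqrt{2\pi\alpha t})$, uniformly in $w\in[0,1]$.

Integrating \eqref{eq:sqrt} over $w$ proves the estimate for $\PP(K_n=t)$. The estimate for $\gamma_t$ follows from $C_0=1$ and \eqref{eq:ab}. \qed

\subsection{Proof of Theorem \ref{thm:main}(c)}

Let $\zeta_c$ be the radius of convergence of $F$. The singularity there is of type $3/2$. The exponents of $F$ are $0,2,5,8,\dots$ for $X_n$, and all non-negative integers otherwise. On these exponents, $\zeta_c^j[\zeta^j]F\asymp(j+1)^{-5/2}$.

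From $\rho U'(\rho)=u_0g_1/|g_2|$ we find that $\zeta F'/F$ at $\zeta_c$ equals $\sqrt3-1$, $1$ and $3$ in the three cases. This is the value of $N/t$ at $t=\alpha n$. Hence $\zeta_0$ exists, and
\[
\lambda:=\log(\zeta_c/\zeta_0)\gtrsim((t-\alpha n)/n)^2\ge n^{-2/3+2\delta}.
\]

\paragraph{The coefficient.}
Let $S$ be the sum of $t$ independent steps with generating function $F(\zeta_0\zeta)/F(\zeta_0)$. It has mean $N$ and variance $tV_0$. For $N\to\infty$ we must show that
\[
\PP(S=N)\sim\frac{2\,\PP(S\equiv N\bmod2)}{\sqrt{2\pi tV_0}}.
\]
We may assume that $\zeta_0$ converges. If the limit lies in $(0,\zeta_c)$, this is the classical estimate for large powers \cite[Theorem VIII.8]{FS09}, as $F$ is aperiodic.

Suppose that $\zeta_0\to\zeta_c$. Then $V_0\asymp\lambda^{-1/2}$, and a step has third moment $O(\lambda^{-3/2})$. Compare the value $0$ of a step with the values in $[1/(2\lambda),1/\lambda]$, as in the proof of \eqref{eq:q}. This bounds the modulus of the characteristic function of a step by $1-c\min(V_0\vartheta^2,\lambda^{3/2})$ for small $\vartheta$. Elsewhere it is bounded away from 1, by aperiodicity. Since $t\lambda^{3/2}\gtrsim n^{3\delta}$, Fourier inversion gives the claim.

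Suppose that $\zeta_0\to0$. Let $d\in\{1,2\}$ be the least positive exponent of $F$. Then $N\asymp t\zeta_0^d$ and $tV_0\sim dN$. Condition on the steps larger than $d$, and let $S'$ be their sum. Then $S-S'$ is $d$ times a binomial variable. The conditional mean of $S$ has expectation $N$ and variance $O(t\zeta_0^{d+1})=o(N)$.

By the local limit theorem for the binomial law, the conditional probability that $S=N$ is always $O(N^{-1/2})$. With high probability it is asymptotic to $d/\sqrt{2\pi dN}$ if $d$ divides $N-S'$, and it is zero otherwise. This proves the claim, unless $d=2$ and the event $S'\equiv N\bmod 2$ has probability tending to $0$. That happens only if $N$ is odd and $t\zeta_0^5\to0$. In that case, given the event, there is with high probability exactly one step larger than 2, equal to 5, and the same estimate holds.

\paragraph{The probability.}
For $X_n^*$ and $Z_n$, the number $6n[z^n]W_t(z,U)$ of maps with a marked component of size $t$ is exactly $Q[\zeta^N]F^t$. For $X_n$ it is
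\[
\frac{3n}t\sum_kb_k\binom t{3k}[\zeta^N](F-F(0))^{t-3k}=\frac{3n}t\,[\zeta^N]F^t\cdot\ex\big[b_ky_B^k\mid S=N\big],
\]
where on the right $3k$ is the number of steps equal to $0$. (For $N=1$ and $N=3$ there are no such maps.) The steps record the sizes of the submaps attached to the marked component.

If $N=o(n)$, then $3k\sim t$ and $F(0)/F(\zeta_0)\to1$, and there is no room for another component of size at least $t$.

If $N\gtrsim n$, then $\PP(S=N)\gtrsim1/n$. The binomial variable $3k$ is within $n^{2/3}$ of its mean $tF(0)/F(\zeta_0)$, except with probability $O(e^{-cn^{1/3}})$. Another component of size at least $t$ requires a step of order $n$, which has probability $O(te^{-c\lambda n})=O(e^{-cn^{1/3}})$.

In both cases $c_n\PP(K_n=t)=(1+o(1))Q[\zeta^N]F^t$. \qed

\subsection{Proof of Corollary \ref{cor}}

Put $R=\alpha n/\beta_n$, $y=t/\beta_n$ and $x=y-R$. By Theorem \ref{thm:main}(b), it is enough to estimate $\A_y(x)$. Note that $R^{-3/2}/(4\sqrt\pi)=\theta n^{-1/2}$.

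\medskip\noindent(i) By \eqref{eq:bonf}, $\A(x)-\A_y(x)\le\eta(y)\int_{x+y}^\infty\A$. Since $y\to\infty$ and $x\ge-o(y)$, the tail estimates for $\A$ show that this is $o(\A(x))$.

\medskip\noindent(ii), (iii) We use \eqref{eq:split} with $m=\varepsilon R$, for a small fixed $\varepsilon$, and call its terms $T_j$. The function $\A_m$ is at most $\A$, converges to it uniformly, and has total mass $1-o(1)$. By \eqref{eq:chernoff} with $\lambda=\log R/m$,
\begin{equation}\label{eq:poly}
\A_m(x')\lesssim R^{x'/(\varepsilon R)}.
\end{equation}
Bounding one factor $\eta$ by its supremum gives $\sum_{j\ge i}T_j=O_\varepsilon(R^{-1-3i/2})$ for every $i\ge1$.

Let $1/(k+1)<\tau<1/k$. For $j<k$, the argument of $\A_m$ is at most $-(1-k\tau+o(1))R$. So these terms are negligible by \eqref{eq:poly}, if $\varepsilon$ is small.

The term $T_k$ integrates $\A_m$ against a $k$-fold convolution. After rescaling by $R$, this convolution is bounded, and it is continuous at $1-\tau$. When $\varepsilon<1-k\tau$, the constraint $x_i>\varepsilon R$ is void at that point. Thus
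\[
T_k\sim\frac{I_k(\tau)}{k!\,(4\sqrt\pi)^k}R^{-1-3k/2},
\]
which gives the first statement of (ii).

Now let $y=R/k+q$, with $k\ge2$ and $q$ bounded. The terms with $j\le k-2$ are negligible, as before. Writing $x_i=y-s_i$, we have
\[
T_{k-1}=\frac1{(k-1)!}\int_{[0,y-m)^{k-1}}\A_m\Big(kq-\sum s_i\Big)\prod\eta(y-s_i)\,ds_i .
\]
For $k\le3$, the function $s^{k-2}\A(-s)$ is integrable on $(0,\infty)$. By dominated convergence,
\[
T_{k-1}\sim\frac{\eta(y)^{k-1}}{(k-1)!}\int_0^\infty s^{k-2}\A(kq-s)\,ds .
\]
This dominates the later terms, because $5(k-1)/2<1+3k/2$. So (iii) holds.

For $k\ge4$, the part of $T_{k-1}$ with $\sum s_i>y/2$ is negligible by \eqref{eq:poly}. The normalised density $\A_m$ has first cumulant $o(1)$, and $p$-th cumulant $O(m^{p-3/2})$ for $p\ge2$. So its $p$-th absolute moment is $O(m^{p-3/2})$ for $p\ge2$; for odd $p$, use the Cauchy--Schwarz inequality. Taking $p=k-2$, we get
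\[
T_{k-1}\lesssim\varepsilon^{k-7/2}R^{-1-3k/2},
\]
with a constant independent of $\varepsilon$.

The term $T_k$ is estimated as before, with $I_k(1/k)$ restricted to $x_i>\varepsilon$. The full integral $I_k(1/k)$ is finite. Indeed, if $x_1$ is the smallest variable, then the others lie within $x_1$ of $1/k$ and are at least $1/(2k)$, and $\int_0^1x_1^{k-2-5/2}dx_1<\infty$. Letting $\varepsilon\to0$ completes the proof of (ii).

\medskip\noindent(iv) By Lemma \ref{lem:tails}, we may restrict to $\varepsilon n\le t\le\alpha n+n^{2/3+1/100}$. In this range $\PP(K_n=t)\lesssim\beta_n^{-1}\A(x)$. Hence $\ex|K_n-\alpha n|=O(n^{2/3})$, and the values $t>\alpha n$ contribute $O(n^{4/3})$ to $\ex(K_n-\alpha n)^2$.

For $t=\tau\alpha n$ with $\tau<1$, we have $(t-\alpha n)^2\PP(K_n=t)\lesssim n^{1/2}(1-\tau)^{-1/2}$. By (ii) and dominated convergence,
\[
\ex(K_n-\alpha n)^2\sim\theta\alpha^2n^{3/2}\int_{1/2}^1(1-\tau)^{-1/2}\tau^{-5/2}\,d\tau=\tfrac83\theta\alpha^2n^{3/2}.\qquad\qed
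\]

\section{Simple cubic maps and cubic planar graphs}\label{sec:graphs}

To prove Theorem \ref{thm:graphs}, we verify the properties listed in Section \ref{ssec:walk}. For simple maps, put $\chi=1$ and let $6nf_n$ be the number of maps with $2n$ vertices. For connected graphs, put $\chi=1/2$ and let $(2n)!f_n$ be the number of graphs with $2n$ vertices.

In both cases $f_n\sim fn^{-7/2}\rho^{-n}$ for suitable $f$ and $\rho$, and the 2-connected objects have a smaller growth rate; see \cite[Theorem 1.1]{DNRR} and \cite{BKLM07,NRR20}. Every object has a block, so (S1) holds for the function $\omega$ given below.

\paragraph{The tree of blocks.}
We use the network decomposition of these references, keeping the series of loop networks as a free variable $u$. It reads $D(z,u)=G/(1-G)$, where
\[
G=\Theta(z,u,G):=u+\chi z\big((1-G)^{-2}-1\big)+\chi(1-G)M\big(z(1-G)^{-3}\big).
\]
The series $L(z)$ of loop networks satisfies
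\[
L=\Phi(z,L),\qquad\Phi=\frac{u^2}2+2\chi^2z\,(D(z,u)-u),
\]
and the series of all networks is $D(z)=D(z,L(z))$. We take $U=L$.

The series $(D(z,u)-u)/2$ counts blocks with a distinguished vertex of degree two. Its monomial $z^ku^d$ corresponds to blocks with $2k+d+1$ vertices. Let $W_t$ be the series of blocks with $t$ vertices, where $z$ marks pairs of cubic vertices and $u$ marks vertices of degree two. Then \eqref{eq:exact} holds, $\partial_uW_t=\omega\Phi_t$ with $\omega=1/(4\chi^2z)$, and
\[
\sum_{t\ge1}\Phi_tx^{t-1}=2\chi^2z\big(D(x^2z,xu)-xu\big).
\]
The jumps include $(0,1)$ and $(1,1)$, and only $(0,1)$ has first entry $0$.

\paragraph{The singular point.}
By the same references, $\sum6nf_nz^n$ is a polynomial in $z^{\pm1}$, $D(z)$ and $L(z)$. Coefficientwise, $L\le D$. Inserting a network into an edge of $K_4$ shows that $\chi z^2D\le\sum6nf_nz^n$. Hence $D(z)$ has radius of convergence $\rho$, and $D'(\rho)$ and $L'(\rho)$ are finite.

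Along $u=L(z)$ we have
\[
G'(1-\partial_G\Theta)=\partial_z\Theta+L',\qquad L'(1-\partial_u\Phi)=\partial_z\Phi.
\]
Letting $z\to\rho$, we get $\partial_G\Theta<1$ and $\partial_u\Phi<1$ at $(\rho,u_0)$. In particular $g_2<0$.

Let $y=z(1-G)^{-3}$ be the argument of $M$. If $y<y_M$ at $(\rho,u_0)$, then the implicit function theorem makes $L(z)$ and $D(z)$ analytic at $\rho$, contradicting Pringsheim's theorem. So $y=y_M$ at this point.

\paragraph{The singular expansion.}
Put $Y=(1-y/y_M)^{1/2}$, so that $G=1-(z/y)^{1/3}$ is analytic in $z$ and $Y^2$. The equation $G=\Theta$ then takes the analytic form
\[
u=u_c(z)+k_2(z)Y^2+k_3(z)Y^3+\cdots.
\]
Here $k_2(\rho)<0$ because $\partial_G\Theta<1$, and $k_3(\rho)\ne0$ because $M$ has a $3/2$-singularity. Also $u_c'=(1-\partial_G\Theta)\,\partial_zG-\partial_z\Theta<0$, where $\partial_zG$ is taken at fixed $y$.

Replace $(z,u)$ by $(x^2z,xu)$, and let $x_0(z,u)$ be the root near 1 of $xu=u_c(x^2z)$. It is analytic, and has negative derivatives in both $z$ and $u$. By inversion, $Y$ is an analytic function of $(1-x/x_0)^{1/2}$. Hence, for $x$ near $1$,
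\[
D(x^2z,xu)=A_1+A_2(1-x/x_0)^{3/2},
\]
where $A_1$ and $A_2$ are analytic in $(x,z,u)$ and $A_2\ne0$.

The coefficients of $x^3$ and $x^4$ in $G(x^2\rho,xu_0)$ are positive. So at every point $x\neq1$ of the closed unit disc we have $|G|<G(\rho,u_0)$, and therefore $|y|<y_M$ and $|\partial_G\Theta|<1$. Thus $G$ is analytic at these points, also for $(z,u)$ near $(\rho,u_0)$.

The transfer theorem now gives (S2) with $h=-\log x_0$, and both entries of $v$ are positive. This completes (S3), and Theorem \ref{thm:graphs} follows from Section \ref{sec:proofs}. \qed

\section{Concluding remarks}

Equation \eqref{eq:ab} gives $\alpha^{-1}=v_1+v_2\rho L'(\rho)/u_0$. For graphs, a numerical evaluation yields $\alpha\approx1.98$. So the largest block contains about $99\%$ of the $2n$ vertices, against about $85\%$ for the largest 3-connected component \cite{AFL,S22}.

For the two classes of Theorem \ref{thm:graphs} we have proved only the analogue of part (b). The far right tail would need information on $\Phi$ away from its singular point, which we have not worked out.

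\end{document}
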